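\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbf T}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inn}{int}

\begin{document}

\title[Fredholm cocycles and generalized cohomology]{Fredholm cocycles and a Quillen type description of all cohomology theories for Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreck and Tene described the singular cohomology of a Hilbert manifold by proper Fredholm maps from stratifolds. We give a description of this kind for every generalized cohomology theory, twisted or not. Our cocycles are smooth, and Gysin maps are given by composition. For Thom spectra we show that Quillen's description by cobordism classes of proper maps holds for Hilbert manifolds, once the maps are required to be Fredholm. We give two applications. We classify proper Fredholm maps between any two Hilbert manifolds up to proper Fredholm homotopy, and we determine which cohomology classes of a Hilbert manifold are Steenrod representable.
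\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Quillen \cite{Q} identified the cobordism groups of a finite dimensional manifold $M$, defined by a Thom spectrum, with cobordism classes of {\bf proper} maps to $M$. In this picture a Gysin map is a composition. Kreck and Tene \cite{KT} obtained such a picture for the singular cohomology of a Hilbert manifold, with coefficients in $\Z$ or $\Z/2$. Their cocycles are proper Fredholm maps from Hilbert stratifolds. What happens for other cohomology theories, and in particular for those considered by Quillen?

Baker and \"Ozel \cite{BO} defined complex cobordism groups of a Hilbert manifold from those proper Fredholm maps which factor through an embedding into a finite dimensional vector bundle. The relation of these groups to $MU$ is left open in \cite{BO} and \cite{O}. We make no assertion about their groups. We allow all proper Fredholm maps. Such a map has a finite dimensional factorization only locally, and this matches the fact that a stable map from an infinite dimensional space to a spectrum lands only locally in a finite stage.

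Let $\Phi\simeq\Z\times BO$ be the space of Fredholm operators. Let $E$ be a spectrum, or a spectrum parametrized by $M$, and let $a:M\to\Phi$ be smooth. We write $E(M;a)$ for the group of homotopy classes of maps $S^{\ind a}\to E$ of spectra over $M$. For an ordinary spectrum this is $E^0(M^{\ind a})$, which is $E^k(M)$ if $a$ is constant of index $-k$. We will define a cobordism group $\Omega(M;a,E)$ of Fredholm maps $Z\to M$ with index bundle $\ind a$ and with a properly supported label in $E$. Next, let $B\to M$ be a fibration with a map $a:B\to\Phi$. Then we have a cobordism group $\Omega(M;B)$ of {\bf proper Fredholm maps with a $B$-structure}, and a spectrum $\T_B$ over $M$ whose fiber over $y$ is the Thom spectrum $(B_y)^{-\ind a}$. The main results are the following.

\begin{thm}\label{A}
For every Hilbert manifold $M$ and all $E$ and $a$ there is a natural isomorphism
$$t:E(M;a)\to\Omega(M;a,E).$$
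Composition with proper Fredholm maps defines Gysin maps between these groups, which are functorial and commute with transversal pull back. In particular, if $E$ is a ring spectrum, a proper $E$-oriented Fredholm map $g:M\to N$ of index $r$ induces $g_!:E^k(M)\to E^{k-r}(N)$. For $E=H\Z$ and $H\Z/2$ these are, up to sign conventions, the Gysin maps of \cite{KT}.
\end{thm}

\begin{thm}\label{B}
For every Hilbert manifold $M$ and every $B$ there is a natural isomorphism
$$t:\T_B^0(M)\to\Omega(M;B).$$
\end{thm}

Thus $MO^k(M)$, $MSO^k(M)$, $MU^k(M)$ and the stable cohomotopy group $\pi^k_s(M)$ are the cobordism groups of proper Fredholm maps of index $-k$ with the corresponding structure on the stable normal bundle. By Mahowald's theorem \cite{Mah}, $H\Z/2$ is the Thom spectrum of a map $\Omega^2S^3\to BO$. So $H^k(M;\Z/2)$ needs neither singularities nor labels.

Theorem \ref{B} gives a complete invariant of proper Fredholm maps. Trivialize the tangent bundles of two Hilbert manifolds $M$ and $N$. A Fredholm map $F:M\to N$ then determines $jF=(F,dF):M\to N\times\Phi$. For a map $\xi:M\to N\times\Phi$ let $B_\xi\to N\times\Phi$ be the associated path fibration, and put $\Gamma_\xi=\pi_1(\mathrm{Map}(M,N\times\Phi),\xi)$.

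\begin{thm}\label{C}
The proper Fredholm maps $F:M\to N$ with $jF\simeq\xi$, taken up to proper Fredholm homotopy, are in bijection with the orbits of $\Gamma_\xi$ on $\T^0_{B_\xi}(N)$.
\end{thm}

The case where $N$ is the Hilbert space goes back to Elworthy and Tromba \cite{ET} and Abbondandolo and Rot \cite{AR}, who state it in terms of framed cobordism. If $M$ is the Hilbert space as well, we recover the answer $\pi^s_n/\pm1$ of Rot and Toussaint \cite{RT}. As a second application we answer the Steenrod representation problem posed in \cite{KT}: an integral class is representable if and only if it lifts to $MSO$ (Theorem \ref{steenrod}).

In finite dimensions, geometric models for general theories were given by Jakob \cite{J} and by Emerson and Meyer \cite{EmM}, and our use of supports follows the latter. For recent versions of the finite dimensional Pontryagin--Thom isomorphism see \cite{BlK,GJS}. A stable push forward along proper Fredholm maps was constructed with sheaves of spectra by Maegawa \cite{Mae}. So the new part of Theorem \ref{A} is the geometric description, rather than the existence of Gysin maps.

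\section{Hilbert Manifolds and Transversality}

\subsection{Conventions and known facts}

Let $H=\ell^2$ with basis $e_1,e_2,\dots$, let $\Pi_n$ be the projection onto $\R^n=\langle e_1,\dots,e_n\rangle$, and put $Q_n=1-\Pi_n$. Operators carry the norm topology, and $a\equiv a'$ means that $a-a'$ is compact. Manifolds are smooth, Hausdorff, second countable and modeled on separable Hilbert spaces. A {\bf Hilbert manifold} is one of infinite dimension. ``Near $A$'' means on some neighborhood of $A$, which may shrink during an argument. We use the following results.
\begin{enumerate}
\item (\cite{EE,BK}) A Hilbert manifold $M$ is diffeomorphic to an open subset of $H$, and to $M\times H$. Taking the graph of a function which tends to infinity at the boundary of the open subset, one also gets a closed embedding into $H$.
\item (\cite{Ku}) $GL(H)$ is contractible. So a trivialization of a bundle with fiber $H$, given near a closed set, extends to the whole base.
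\item (\cite{BK,El}) Homotopic closed embeddings of infinite codimension into a Hilbert manifold are ambient isotopic. This is needed only in Section \ref{deg}.
\item (\cite{S}) A Fredholm map is locally proper, and its regular values are residual.
\end{enumerate}
We also recall that proper maps to metrizable spaces are closed.

\subsection{A relative transversality theorem}

The absolute case of the next result is due to Quinn \cite{Qn}. We need the relative case. The proof combines the Sard functions of \cite{EM,Qn} with an approximation in the style of Moulis \cite{Mo}.

\begin{prop}\label{trans}
Let $X\subseteq K$ and $Y\subseteq K'$ be open subsets of separable Hilbert spaces. Let $f:Z\to Y$ be a Fredholm map which is proper on a closed set $C$. Let $g:X\to Y$ be continuous, and suppose that near a closed set $A$ it is smooth and transversal to $f$ along $C$. Then for each continuous $\varepsilon:X\to(0,\infty)$ there is a smooth map $g':X\to Y$, transversal to $f$ along $C$, with $|g'-g|<\varepsilon$ and $g'=g$ near $A$.
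\end{prop}

\begin{proof}
We may assume that $g$ is smooth and that the $\varepsilon(x)$-ball about $g(x)$ lies in $Y$. We treat $K=H$. If $\dim K<\infty$ the same proof works with all smooth maps counted as tame. Choose a smooth $\lambda:X\to[0,1]$ which is $0$ near $A$ and is $1$ outside a closed set $D$ on which $g$ is transversal.

{\it Step 1. Transversality involves finitely many partial derivatives.} Let $x_0\in D$. The set $C\cap f^{-1}(g(x_0))$ is compact and the cokernels of $df$ are finite dimensional. So for some $n$ the vectors $\partial_1g(x_0),\dots,\partial_ng(x_0)$ span these cokernels on this set. Since surjectivity is an open condition and $f|_C$ is closed, all nearby $n$-tuples span the cokernels at all points of $C$ over a neighborhood of $g(x_0)$. By paracompactness we get continuous positive functions $\delta,n$ on $X$ with the following property. A smooth map $g'$ is transversal at $x\in D$ if $g'-g$ and the $\partial_i(g'-g)$, $i\le n(x)$, have norm less than $\delta(x)$ at $x$. Put $\delta'=\min(\delta,\varepsilon)/(2+2|d\lambda|)$.

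{\it Step 2. Tame approximation.} Call a map {\bf tame} if it is locally a smooth function of $|x|^2$ and finitely many coordinates. Cover $X$ by countably many small balls whose centers $z_j$ have finitely many nonzero coordinates. Let $\chi_j$ be a bump function of $|x-z_j|^2$ which is $1$ on the $j$-th ball and is supported in its double. Then $\rho_j=\chi_j\prod_{i<j}(1-\chi_i)$ is a locally finite tame partition of unity, and each $d\rho_j$ is bounded. We take the balls so small that, on the tripled $j$-th ball, $g$ and $dg$ are Lipschitz, $n$ is bounded by an integer $n_j$, and $\delta'$ is bounded away from zero.

Let $(\sigma_m)$ be a partition of the same kind on $Q_{n_j}H$, supported in balls with centers $y_m$ and radius less than $\kappa_j$. The map
$$r_j(x)=\Pi_{n_j}x+\sum_m\sigma_m(Q_{n_j}x)\,y_m$$
is tame, $|r_j(x)-x|<\kappa_j$, and $\partial_ir_j=e_i$ for $i\le n_j$. So for small $\kappa_j$ the map $\rho_j\cdot(g\circ r_j-g)$ and its first $n_j$ partial derivatives are bounded by $L_j\kappa_j$, where $L_j$ does not depend on $\kappa_j$. If the $\kappa_j$ are small enough, the tame map $h=\sum\rho_j\cdot(g\circ r_j)$ therefore satisfies $|h-g|<\delta'$, and $|\partial_i(h-g)|<\delta'$ for $i\le n$. In the same way the positive tame function $\eta=\sum\kappa_j\rho_j$ satisfies $\eta,|d\eta|<\delta'$.

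{\it Step 3. A generic translate is transversal.} For $v$ in the open unit ball of $K'$ put $h_v=h+\eta v$. Cover $X$ by countably many open sets on each of which $h$ and $\eta$ are given by smooth functions of $(x_1,\dots,x_m,|x|^2)$, the second one positive. These formulas define $h_v$ on an open set $U\subseteq H$, and both $U$ and $h_v$ are invariant under the orthogonal maps fixing $\R^m$. Every orbit meets $\R^{m+1}$. So $h_v$ is transversal to $f$ on $U$ if its restriction to $U\cap\R^{m+1}$ is. The map $(x,v)\mapsto h_v(x)$, with $x\in U\cap\R^{m+1}$, is a submersion. Its fiber product with $Z$ is a manifold on which $v$ is a Fredholm map, and the regular values of this map give transversal restrictions. By (4) some $v$ works for all the sets $U$.

Now $g'=g+\lambda(h_v-g)$ is transversal on $D$ by Step 1, and it equals $h_v$ outside $D$.
\end{proof}

\section{Fredholm Cocycles}

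We first need a way to identify the index bundle of a map which is strictly compatible with pull back.

\begin{defn}
Let $D:\mathcal T\to\mathcal T'$ be a Fredholm morphism of Hilbert bundles over a manifold $Z$. A {\bf Gauss datum} for $D$ is a pair $(\alpha,\beta)$ of continuous bundle maps such that
$$0\to\mathcal T\xrightarrow{(D,\alpha)}\mathcal T'\oplus H\xrightarrow{\ \beta\ }H\to0$$
is exact. Its {\bf symbol} is $\bar\beta=\beta|_H:Z\to\Phi$. For $a:Z\to\Phi$, an {\bf $a$-structure} is a Gauss datum with $\bar\beta\equiv a$. For a Fredholm map $f$ these terms refer to $D=df$.
\end{defn}

Exactness says that the two term complexes $D$ and $\bar\beta$ are quasi-isomorphic. So an $a$-structure identifies $\ind D$ with $\ind a$. We allow other infinite dimensional Hilbert spaces in place of the two copies of $H$. We call $\alpha$ {\bf admissible} if $(D,\alpha)$ is injective.

\begin{lem}\label{flex}
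Let $A\subseteq Z$ be closed.\\
a) An admissible $\alpha$, or a Gauss datum, given near $A$ extends to $Z$. Any two extensions are homotopic relative to a neighborhood of $A$.\\
b) Let $D_s,\alpha_s,a_s$ be homotopies with $\alpha_s$ admissible for $D_s$. Then an $a_0$-structure $(\alpha_0,\beta_0)$ extends to a homotopy of $a_s$-structures $(\alpha_s,\beta_s)$. It can be taken constant near $A$ if the given homotopies are.
\end{lem}

\begin{proof}
a) Let $\lambda:Z\to[0,1]$ be $1$ near $A$ and supported in the domain of $\alpha$. Choose a partition of unity $(\rho_m)$ such that $\Pi_m\alpha$ is admissible on $\supp\rho_m\cap\supp\lambda$. Choose an injective bundle map $\kappa:\mathcal T\to H$ and isometries $J_m:H\to Q_mH$ with mutually orthogonal images. Put
$$\alpha'=\lambda\alpha+(1-\lambda)\sum\rho_mJ_m\kappa.$$
Where $\lambda=0$ this map is injective. Where $\lambda>0$ we have $\Pi_m\alpha'=\lambda\Pi_m\alpha$ for the least $m$ with $\rho_m\neq0$. So $\alpha'$ is admissible. The map $\beta$ is a trivialization of the cokernel bundle of $(D,\alpha')$, and it extends by (2). For uniqueness apply this over $Z\times\R$.

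b) The inclusion of $H$ gives a Fredholm morphism $i_s$ from $H$ to the cokernel of $(D_s,\alpha_s)$. We look for trivializations $\beta_s$ of this cokernel with $\beta_si_s\equiv a_s$, so $\beta_s$ is prescribed modulo compact operators. By the Bartle--Graves theorem the homomorphism from $GL(H)$ to the group of units of the Calkin algebra has local sections over its open image. Hence it is a fibration, and the lift exists. To make the lift constant near $A$, multiply $s$ by a function which is $0$ near $A$ and $1$ wherever the data move.
\end{proof}

Fix a Hilbert manifold $M$. A {\bf manifold over $M$} is a manifold $X$, diffeomorphic to an open subset of a Hilbert space of finite or infinite dimension, with a smooth map $u:X\to M$.

\begin{defn}
Let $p:B\to M$ be a Hurewicz fibration and $a:B\to\Phi$ a map. A {\bf $B$-cocycle} on $X$ is a proper Fredholm map $f:Z\to X$, together with a map $\ell:Z\to B$ such that $p\ell=uf$ and an $a\ell$-structure on $f$.
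\end{defn}

By a spectrum over $M$ we mean a sequence of ex-fibrations $E_n\to M$, that is, well sectioned Hurewicz fibrations \cite{MS}, with maps $E_n\wedge_MS^1\to E_{n+1}$. We write these maps as $x\wedge t$, where $S^1=\R/\{|t|\ge1\}$. Every parametrized spectrum has such a model.

\begin{defn}
Let $E$ be a spectrum over $M$ and let $a:M\to\Phi$ be smooth. A {\bf cocycle of level $n$} on $X$ consists of\\
1) a Fredholm map $f:Z\to X$ and a closed set $C\subseteq Z$ on which $f$ is proper,\\
2) a structure on $f$ for the family of operators $(auf,0):H\oplus\R^n\to H$,\\
3) a {\bf label} $x:Z\to E_n$ over $M$ which is the base point outside $C$.\\
Its suspension is the cocycle of level $n+1$ given by $Z\times\R$, $C\times[-1,1]$, $(\alpha,dt)$, the map $\beta$ extended by zero, and $x\wedge t$.

An {\bf $(a,E)$-cocycle} is an open cover $U_0\subseteq U_1\subseteq\cdots$ of $X$, with cocycles $c_n$ of level $n$ on $U_n$ and isomorphisms between $c_{n+1}|_{U_n}$ and the suspension of $c_n$. We do not distinguish it from its restriction to a smaller such cover.
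\end{defn}

For a $B$-cocycle we put $C=Z$.

\begin{rem}\label{level}
A construction which can be done relative to closed sets can be done for $(a,E)$-cocycles {\bf level by level}. Choose closed sets $A_n\subseteq U_n\cap\inn A_{n+1}$ which cover $X$. Carry out the construction at level $n$ over a neighborhood of $A_n$, keeping the suspension of the previous step over a neighborhood of $A_{n-1}$. At the end replace $U_n$ by $\inn A_n$.
\end{rem}

\section{Fredholm Cohomology for Hilbert Manifolds}

Cocycles of both kinds can be restricted to open sets, glued over open sets, and multiplied with $\R$. A {\bf cobordism} is a cocycle on $X\times\R$ which is a product for $t<0$ and for $t>1$.

\begin{defn}
For a closed set $A\subseteq X$, let $\Omega(X,A;B)$ and $\Omega(X,A;a,E)$ be the sets of cocycles which are empty near $A$, modulo cobordisms which are empty near $A\times\R$. We add classes by disjoint union, and write $\Omega(X,A)$ for either monoid.
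\end{defn}

Two kinds of cobordisms occur often. First, a homotopy of the data on a fixed $Z$, proper on $C\times[0,1]$, gives a cobordism $Z\times\R$ with $\beta(w,t,h)=\beta_s(w-t\,\partial_sf_s,h)$. Second, suppose that a label is trivial outside a closed set $C'\subseteq C$, and let $Z'\supseteq C'$ be open in $Z$. Then we may replace $(Z,C)$ by $(Z',C')$. A cobordism is $Z\times(-\infty,1)\cup Z'\times\R$, with the closed set $C\times(-\infty,0]\cup C'\times\R$.

\subsection{Induced maps}

Let $u_s:X\to M$ be a smooth homotopy, constant for $s\le0$ and for $s\ge1$. Given a cocycle on $(X,u_0)$, lift the homotopy to $\ell$ or $x$ and apply Lemma \ref{flex}b). This gives a cocycle on $(X\times\R,u)$ which is a product at both ends. We call its other end the {\bf transport} of the given cocycle. The same lifting, done relative to the ends, shows that a cocycle over a null homotopic loop of maps $X\to M$ can be turned into a cobordism. So transport is a well defined bijection on classes. It depends only on the homotopy class of $u_s$ relative to the ends, and it respects concatenation.

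Let $g:X'\to X$ be smooth and transversal to $f$ along $C$. Let $Z'$ be the open part of $X'\times_XZ$ where $g$ and $f$ are transversal. Composing $\alpha$ with $TZ'\to TZ$ and $\beta$ with $dg\oplus1$ gives a Gauss datum for $Z'\to X'$ with the same symbol. So we get a {\bf pull back} cocycle on $(X',ug)$, and this is strictly functorial.

Proposition \ref{trans} applies to $(a,E)$-cocycles too. Indeed transversality does not depend on the level, Step 1 is local, and Step 3 handles countably many maps at once. Given any smooth map of pairs $g:(X',A')\to(X,A)$, choose a transversal approximation $g'$. We take it so close that the linear homotopy keeps $A'$ in an open set over which the cocycle is empty. Define $g^*$ as the pull back along $g'$, followed by transport from $ug'$ to $ug$.

Now apply Proposition \ref{trans} on $X'\times\R$ relative to the ends, once to $g'\times\mathrm{id}$ and a cobordism, and once to a homotopy and a cocycle. It shows that $g^*$ is well defined on classes, and that the maps induced by homotopic maps differ by transport. Choosing the approximations one after the other gives $(gh)^*=h^*g^*$. It follows that {\bf a homotopy equivalence of pairs induces a bijection}.

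\subsection{The Gysin map}

Let $g:M\to N$ be a proper Fredholm map with a Gauss datum $(\alpha_2,\beta_2)$ with symbol $c$. Choose a left inverse $r:g^*TN\oplus H\to TM$ of $(dg,\alpha_2)$ which is compact on $H$. These maps form a convex set. It is not empty: if $r_0$ is any left inverse and $q$ is a parametrix of $dg$, take $(q,0)+(1-q\,dg)r_0$.

If $(\alpha_1,\beta_1)$ is a Gauss datum for $f:Z\to M$, then
$$\alpha=(\alpha_1,\alpha_2\,df),\qquad\beta(w,h_1,h_2)=\big(\beta_1(r(w,h_2),h_1),\ \beta_2(w,h_2)\big)$$
is one for $gf$, because $(r,\beta_2)$ is an isomorphism onto $TM\oplus H$. Its symbol is $\bar\beta_1\oplus cf$ modulo compact operators.

Let $E$ and $a$ be given over $N$. Fix a smooth $b:M\to\Phi$ and a homotopy $b\oplus c\simeq ag$, that is, an identification $\ind b=g^*\ind a-\ind g$.

\begin{defn}
The {\bf Gysin map} $g_!:\Omega(M;b,g^*E)\to\Omega(N;a,E)$ replaces $f$ by $gf$, keeps the labels, and carries the composed structure along the homotopy by Lemma \ref{flex}b). The cover $(U_n)$ is replaced by the open cover $(N-g(M-U_n))$.
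\end{defn}

\begin{prop}\label{gysin}
Gysin maps are functorial, when a composite carries the composed Gauss datum and the composed homotopy. If a map $h:N'\to N$ of Hilbert manifolds is transversal to $g$, and $g':M'\to N'$, $h':M'\to M$ form the pull back, then $h^*g_!=g'_!h'^*$.
\end{prop}

\begin{proof}
If a second map $N\to\tilde N$ has the left inverse $\tilde r$, use $r(\tilde r(w,h_3),h_2)$ for its composite with $g$. Then composition of Gauss data is strictly associative. It also takes homotopies of structures to homotopies of structures. This proves the first claim.

Suppose that $h$ is also transversal to $gf$ along $C$. Then both sides of the formula are given by the same manifold, label and $\alpha$. The two maps $\beta$ use $r\circ(dh\oplus1)$ and $dh'\circ r'$ respectively. Both of these restrict to $dh'$ on $TM'$ and are compact on $H$, so linear interpolation is a homotopy of structures. This case includes open inclusions and projections.

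In general, Proposition \ref{trans} gives a homotopy $N'\times\R\to N$, transversal to $g$, from $h$ to a map $h_1$ which is transversal to $g$ and $gf$. Pull a class $z$ back to the fiber product of this homotopy with $g$, and push it forward to $N'\times\R$. By the first case the result restricts to $g'_!h'^*z$ at one end and to $h_1^*g_!z$ at the other. So these two classes differ by transport, and so do $h^*g_!z$ and $h_1^*g_!z$.
\end{proof}

\subsection{Suspension and the Mayer--Vietoris sequence}

Put
$$\Omega_j(X)=\Omega\big(X\times\R^j,\ X\times(\R^j-(-1,1)^j)\big).$$
For $j\ge1$ disjoint union agrees with juxtaposition in a coordinate of $\R^j$. So $\Omega_j(X)$ is an abelian group, with inverse induced by a reflection. Let $S:H=\R\oplus H\to H$ be the shift. A Gauss datum $(\alpha,\beta)$ for $(f,\varphi):Z\to X\times\R$ can be read as the Gauss datum $((d\varphi,\alpha),\beta)$ for $f$. This turns $a$-structures into $aS$-structures.

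\begin{lem}\label{susp}
Forgetting $\varphi$ is an additive bijection from $\Omega_{j+1}(X)$, formed with $a$, to $\Omega_j(X)$, formed with $aS$.
\end{lem}

\begin{proof}
Properness is preserved because $|\varphi|<1$. A cover $(U_n)$ of $X\times\R^{j+1}$ gives the cover by the sets $\{y\mid y\times[-1,1]\subseteq U_n\}$. By Lemma \ref{flex}, for any smooth $\varphi$ an $aS$-structure on $f$ can be deformed until its first map has the form $(d\varphi,\alpha)$. This can be done relative to a closed set near which it already has this form. Taking $\varphi=0$ gives surjectivity. For injectivity apply this to a cobordism, with $\varphi$ obtained by cutting off the given functions on the two ends.
\end{proof}

Every $a$ is of the form $a'S^2$ modulo compact operators. So $\Omega(X)$ is a group.

Let $X=U\cup V$ be an open cover and $W=U\cap V$. As in \cite{KT}, where the device is credited to Dold, we thicken $X$ to
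$$X'=U\times(-\infty,-1)\ \cup\ W\times\R\ \cup\ V\times(1,\infty).$$
An open subset of $X\times\R$ whose fibers are nonempty intervals is homotopy equivalent to $X$ by the projection. So extension by the empty cocycle defines a homomorphism $d:\Omega_{j+1}(W)\to\Omega_j(X')\cong\Omega_j(X)$.

\begin{prop}\label{MV}
For $j\ge2$ the following sequence is exact:
$$\Omega_{j+1}(U)\oplus\Omega_{j+1}(V)\to\Omega_{j+1}(W)\xrightarrow{d}\Omega_j(X)\to\Omega_j(U)\oplus\Omega_j(V)\to\Omega_j(W).$$
\end{prop}

\begin{proof}
We suppress the factor $\R^j$. Cocycles on $U$ and $V$, with a cobordism between them over $W$, glue to a cocycle on $X'$. This gives exactness at the second sum.

The class $dw$ is empty on $U\times\{-2\}$ and on $V\times\{2\}$. Conversely, a cocycle on $X$ with null cobordisms over $U$ and $V$ gives a cocycle on $U\times(-\infty,\frac14)\cup V\times(-\frac14,\infty)$. It is the given product on $X\times(-\frac14,\frac14)$ and is empty near $|t|\ge1$. Its restriction to $X'$ is of the form $dw$.

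If $w$ comes from $U$, then $dw$ extends to $U\times\R\cup V\times(1,\infty)$ and is empty on $X\times\{2\}$. So $dw=0$, and likewise for $V$. Conversely, take a null cobordism of $dw$ on $X'\times\R$. Consider the rectangle $[-2,2]\times[-1,2]$ in the plane of the two real coordinates. Pulling back along its left and right sides gives classes in $\Omega_{j+1}(U)$ and $\Omega_{j+1}(V)$. The bottom gives $w$ and the top gives $0$. Over $W$ the cocycle is defined on the whole plane. So $w$ is the difference of the restrictions of the first two classes.
\end{proof}

\section{Relation to generalized cohomology}

\subsection{Twisted cohomology and a comparison lemma}

We fix a model for $E(X,A;a)$. Choose a smooth family $L(y):H\oplus\R^\infty\to H$, $y\in M$, with $L|_H\equiv a$. We require that $M$ is an increasing union of open sets $M_n$, over which $L$ is onto and vanishes on all but the first $n$ basis vectors of $\R^\infty$. An example is
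$$L(y)(h,t)=a(y)h+\sum_i\chi(\psi(y)-i)\,t_ie_i,$$
where $\chi$ is smooth and vanishes exactly on $(-\infty,0]$, and $\psi$ is a large enough smooth function. The kernels $\tau_n\subseteq M_n\times(H\oplus\R^n)$ are vector bundles with $\tau_{n+1}|_{M_n}=\tau_n\oplus\R$, and $\tau_n-\R^n$ represents $\ind a$. Two choices of $L$ are joined by a choice over $M\times\R$. To see this, interpolate linearly, and for $0<s<1$ add terms as above on unused basis vectors. So the choice does not matter. For $a=1$ we take $\tau_n=M\times\R^n$.

A {\bf stable map} on $X$ is an increasing open cover $(U_n)$ with maps $x_n:u^*\tau_n|_{U_n}\to E_n$ over $M$, which are trivial outside closed sets $C_n$ proper over $U_n$. Over $U_n$ we require $x_{n+1}=x_n\wedge t$ and $C_{n+1}=C_n\times[-1,1]$. Again we may shrink the cover. Then $E(X,A;a)$ is the set of homotopy classes of stable maps with all $C_n$ empty near $A$.

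This is the usual group \cite{MS}, namely the group of homotopy classes of sections of the fiberwise telescope of the spaces $\Omega^{\tau_n}E_n$. Indeed, a section lies locally in a finite part of the telescope, and so it projects to a stable map. A stable map lifts to a section by the choice of a large enough continuous height function. The two constructions are inverse up to sliding along the telescope.

We write $h$ for any of the functors $\Omega$ and $E(-;a)$, and define $h_j$ in the same way as $\Omega_j$. The proof of Proposition \ref{MV} uses only gluing and homotopy invariance, so it applies to all of them. They all take countable disjoint unions to products.

\begin{lem}\label{comp}
Let $t:h\to h'$ be a natural transformation between two of these functors on pairs over $M$. Suppose that it is bijective on $h_j(\{y\})$ for all $y\in M$ and $j\ge2$. Then it is an isomorphism on $h_j(X)$ for all $X$ and $j\ge2$.
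\end{lem}

\begin{proof}
Juxtaposition and $d$ are composed of induced maps and inverses of bijective restriction maps. So $t$ is additive and commutes with $d$. Call $X$ good if the conclusion holds for $X$. Convex open sets are good by homotopy invariance. By Proposition \ref{MV}, the five lemma and induction, so are finite unions of convex open sets. Any $X$ is an increasing union of such sets $U_n$. It is homotopy equivalent to Milnor's telescope $\bigcup U_n\times(n-1,n+1)$. The union of the even terms, the union of the odd terms, and their intersection are disjoint unions of good manifolds. So $X$ is good.
\end{proof}

\subsection{Thom spectra}

Let $B_n$ be the space of triples $(b,\iota,V)$ of the following kind. Here $b\in B$, the operator $\iota:Q_nH\to H$ is injective with $\iota\equiv a(b)|_{Q_nH}$, and $V$ is a complement of its image. The spaces $V$ form a bundle $\nu_n$ of finite rank, and $\nu_n-\R^n$ represents $-\ind a$. Under the map
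$$B_n\to B_{n+1},\qquad(b,\iota,V)\mapsto(b,\ \iota|_{Q_{n+1}H},\ V\oplus\R\iota e_{n+1}),$$
the bundle $\nu_{n+1}$ pulls back to $\nu_n\oplus\R$.

The projection $B_n\to B$ is a fibration. Given a path $b_s$, lift the path $a(b_s)a(b_0)^{-1}$ from the Calkin algebra to $GL(H)$, and apply the lift to $\iota$ and $V$. This also moves the vectors of $V$. For fixed $b$, a compact family of operators $\iota$ can be deformed linearly to $a(b)$ through injective operators, after restriction to $Q_mH$ with $m$ large. Hence the telescope of the $B_n$ is weakly equivalent to $B$.

The spectrum $\T_B$ consists of the Thom spaces $T_n$ of $\nu_n$, formed fiberwise over $M$. They are ex-fibrations by the lifting just described. The structure maps are $v\wedge t=v+\theta(t)\iota e_{n+1}$, where $\theta:(-1,1)\to\R$ is a diffeomorphism with $\theta(0)=0$ and $\theta'(0)=1$.

\begin{lem}\label{emb}
Let $Z\subseteq X\times\R^n$ be a submanifold of finite codimension. Let $f$ be its projection to $X$, let $\alpha$ be the differential of its projection to $\R^n\subseteq H$, and let $\ell:Z\to B$. Then $a\ell$-structures $(\alpha,\beta)$ correspond bijectively to lifts of $\ell$ to $B_n$ together with an isomorphism from the normal bundle of $Z$ to $\nu_n$. This is compatible with the passage from $n$ to $n+1$.
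\end{lem}

\begin{proof}
The cokernel of $(df,\alpha)$ is the sum of the normal bundle and $Q_nH$. Put $\iota=\beta|_{Q_nH}$ and $V=\beta(TX\oplus\R^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $x_n:U_n\times\R^n\to T_n$ be a stable map. On the open set $O_n$ where it is not the base point, it consists of a map $\ell_n:O_n\to B_n$ and a section $\sigma_n$ of $\ell_n^*\nu_n$. Choose a smooth structure on this bundle and a smooth section $\sigma_n'$ which is transversal to zero, with $|\sigma'_n-\sigma_n|<1$.

Such a section exists, also relative to a closed set. In finite dimensions this is classical. Otherwise apply Proposition \ref{trans} to $\sigma_n$ and the zero section, viewed as maps to the total space. The approximation covers a map close to the identity, and parallel transport along segments turns it into a section. So by Remark \ref{level} we can arrange that $\sigma'_{n+1}=\sigma'_n+\theta(t)\iota e_{n+1}$ over $U_n$.

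The zero set $Z_n$ of $\sigma_n'$ lies in the preimage of the unit disc bundle of $\nu_n$. Hence it is closed in $C_n$, and it is proper over $U_n$. Over $U_n$ we have $Z_{n+1}=Z_n\times0$. So the $Z_n$ form a manifold $Z$ with a proper Fredholm map to $X$. The derivative of $\sigma_n'$ identifies the normal bundle with $\ell_n^*\nu_n$, and Lemma \ref{emb} makes $Z$ a $B$-cocycle. We define $t[x]$ as its class.

The same construction on $X\times\R$, relative to the ends, shows that $t$ is well defined and commutes with transport. All choices pull back along maps transversal to $Z$. Hence $t$ is natural.

We now compute $t$ on $h_j(\{y\})$. By the Pontryagin--Thom theorem \cite{St}, the source is the cobordism group of closed submanifolds of $(-1,1)^j\times\R^n$, with $n$ large, whose normal bundle is mapped to $\nu_n$ over the fiber $(B_n)_y$. The map $t$ is given by Lemma \ref{emb}. A cocycle in the target is a closed manifold $Z$ of finite dimension. Choose an embedding $e:Z\to\R^n$, and use Lemma \ref{flex} to deform the structure until $\alpha=de$. By Lemma \ref{emb} its class is in the image of $t$. The same argument for cobordisms, relative to the ends, gives injectivity.

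By Lemma \ref{comp}, $t$ is an isomorphism on $h_2(X)$. Finally, the space $T_{n+1}$ for $aS$ is the space $T_n$ for $a$. So reading $(U\times\R)\times\R^n$ as $U\times\R^{n+1}$ is the suspension isomorphism for stable maps. It changes neither zero sets nor Gauss data, so $t$ carries it to the bijection of Lemma \ref{susp}. Both theories depend only on $a$ modulo compact operators. Writing $a\equiv a'S^2$, we conclude that $t$ is an isomorphism on $h_0(X)$.
\end{proof}

\begin{rem}
Let $x$ and $x'$ be stable maps for $(B,a)$ and $(B',a')$. After shuffling coordinates, the maps $x_n\wedge x'_n$ form a stable map for $(B\times B',a\oplus a')$, and its zero set is $Z\times Z'$. So $t$ takes the exterior product to the cartesian product of cocycles.
\end{rem}

\subsection{Arbitrary spectra}

\begin{proof}[Proof of Theorem \ref{A}]
The total space of $u^*\tau_n|_{U_n}$ is the regular zero set of the map $(y,v)\mapsto L(uy)v$ on $U_n\times(H\oplus\R^n)$. Let $\beta$ be the derivative of this map, and let $\alpha=dv$. This is a structure on the bundle projection, and it is compatible with suspension. So a stable map is an $(a,E)$-cocycle, and this defines $t$. In the relative case we delete the part over a small closed neighborhood of $A$. The class does not depend on this neighborhood, by the second kind of cobordism in Section 4. Every map is transversal to a bundle projection, so $t$ is natural.

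Let $y\in M$, and let $r_n$ be the rank of $\tau_n$ at $y$. By compactness of the cube, $\Omega_j(\{y\})$ is the direct limit of the cobordism groups of cocycles of level $n$. Such a cocycle is a manifold of dimension $j+r_n$ with a compactly supported map to the fiber $E_{n,y}$, and only a neighborhood of the support matters. We embed this neighborhood and argue as in the previous proof, with $B$ a point. The telescope of the $B_m$ is then weakly contractible, so up to homotopy the structure is a stable framing.

Hence the group of level $n$ is the reduced framed bordism group $\pi^s_{j+r_n}(E_{n,y})$, and $t$ is the stabilization map
$$\pi_{j+r_n}(E_{n,y})\to\pi^s_{j+r_n}(E_{n,y}).$$
In the limit over $n$ this is an isomorphism. By Lemma \ref{comp}, $t$ is an isomorphism on $h_2(X)$.

If $L$ is a choice for $a$, then $L\circ(S\oplus1)$ is one for $aS$, with kernels $\R\oplus\tau_n$. So the map of Lemma \ref{susp} takes stable maps to stable maps, and on these it is the suspension isomorphism. As before, $t$ is therefore an isomorphism on $h_0(X)$.

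The Gysin maps are given by Proposition \ref{gysin}. In the oriented case we compose with the Thom isomorphism $E^k(M)\cong E^{k-r}(M^{-\ind g})$. It remains to compare with \cite{KT}. The manifold $N$ has the homotopy type of a countable complex, and each skeleton is homotopy equivalent to an open subset $N'$ of a Euclidean space. So there is a map $N'\to N$, transversal to $g$, which is injective on $H^{k-r}$. Both Gysin maps commute with transversal pull back. It therefore suffices to compare them for $g'\times\mathrm{id}_H$, where $g':M'\to N'$ is a proper oriented map of finite dimensional manifolds.

For this map, \cite{KT} reduces the stratifold groups to the finite dimensional ones, where composition is the classical Gysin map. For our map, embed $M'$ in $N'\times\R^m$ over $N'$, with normal bundle $\nu$. The composed cocycle is $\nu\to M'\to N'$. A tubular neighborhood deforms it to the projection from an open subset of $N'\times\R^m$. Extending the label by the base point gives the Pontryagin--Thom collapse. So we obtain the classical Gysin map as well.
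\end{proof}

\section{Degree and homotopy classification}\label{deg}

By (1) we may take $M$ open in $H$, and $N=P\times H$ with $P$ open in $H$. We write maps to $N$ as $F=(F_1,F_2)$. A {\bf proper Fredholm homotopy} is a smooth proper Fredholm map $M\times[0,1]\to N$.

A point of $B_\xi$ is a point $m\in M$ together with a path in $N\times\Phi$ which starts at $\xi(m)$, and $(p,a)$ is the end point of the path. A proper Fredholm map $F$ has the Gauss datum $\alpha=\mathrm{id}$, $\beta(w,h)=dF(h)-w$, with symbol $dF$. So a homotopy $\gamma$ from $\xi$ to $jF$ gives a class $[F,\gamma]\in\Omega(N;B_\xi)$. The group $\Gamma_\xi$ acts on $\Omega(N;B_\xi)$ by prefixing loops to the paths. We define the {\bf degree}
$$\deg F\in\Omega(N;B_\xi)/\Gamma_\xi\cong\T^0_{B_\xi}(N)/\Gamma_\xi$$
as the orbit of $[F,\gamma]$. A proper Fredholm homotopy gives a cobordism, so it preserves the degree. Theorem \ref{C} says that $\deg$ is a bijection. We need three lemmas. The second and third extend arguments used in \cite{ET,AR} for $P$ a point.

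\begin{lem}\label{reg}
A proper Fredholm map $F:M\to P\times H$ is properly Fredholm homotopic to one which is transversal to $P\times0$.
\end{lem}

\begin{proof}
Let $G_n$ be the set of points $q$ such that $Q_ndF_2$ is onto $Q_nH$ everywhere on $F^{-1}(q)$. Since $F$ is proper, these sets form an increasing open cover of $P\times H$. Choose continuous functions $\psi:P\to[1,\infty)$ and $\varepsilon:P\to(0,1)$ such that $(y,v)\in G_n$ whenever $\psi(y)\le n+1$ and $|v|<2\varepsilon(y)$. Put $A_n=\{\psi\le n\}$. We view $\psi$ and $\varepsilon$ as functions on $M$ through $F_1$.

Starting with $k_0=0$, we construct smooth maps $k_n:M\to\R^n$ with $|k_n|<\varepsilon$. We require that $k_n=k_{n-1}$ over $A_{n-1}$, and that $0$ is a regular value of $F_2-k_n$ over a neighborhood of $A_n$. The set
$$Y=\{\psi<n+1,\ |F_2|<2\varepsilon,\ F_2\in\R^n\}$$
is a manifold. It contains all zeros of $F_2-k_n$ with $\psi<n+1$, and such a zero is regular if and only if it is regular for the restriction $Y\to\R^n$. So Proposition \ref{trans}, applied to $(F_2-k_{n-1})|_Y$ relative to the part over a closed neighborhood of $A_{n-1}$, gives $k_n$ on $Y$. The set $Y\cap\{\psi\le n+\frac12,\ |F_2|\le\varepsilon\}$ is closed in $M$. We extend $k_n$ from a neighborhood of this set in $Y$ to $M$ by a partition of unity. This preserves the convex conditions that $|k_n|<\varepsilon$ and that $k_n=k_{n-1}$ over $A_{n-1}$.

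Locally over $P$, the limit $k$ is bounded with values in some $\R^n$. Hence $(F_1,F_2-sk)$ is a proper Fredholm homotopy.
\end{proof}

\begin{lem}\label{proper}
Let $X$ be a Hilbert manifold, possibly with boundary. Let $F:X\to P\times H$ be a Fredholm map which is proper on a closed set $C_0\supseteq F_2^{-1}(0)$. Then there is a smooth function $\lambda\ge1$, equal to $1$ near $C_0$, such that $(F_1,\lambda F_2)$ is a proper Fredholm map.
\end{lem}

\begin{proof}
We first find a closed neighborhood $C$ of $C_0$ on which $F$ is proper. By (4), each compact set $C_0\cap F^{-1}(q)$ has a closed neighborhood $C_q$ on which $F$ is proper. Its interior contains $C_0\cap F^{-1}(V_q)$ for some neighborhood $V_q$ of $q$. Choose a locally finite family of closed sets $D_i\subseteq V_{q_i}$ whose interiors cover $P\times H$, and put $C=\bigcup\big(C_{q_i}\cap F^{-1}(D_i)\big)$.

On $X-C_0$ the map $G=(F_1,F_2/|F_2|)$ to the product of $P$ with the unit sphere is Fredholm. Choose a partition of unity $(\rho_i)_{i\ge1}$ on $X-C_0$ such that $G$ is proper on each support. Put $\psi=\sum i\rho_i$. Then $G$ is proper on each set $\{\psi\le c\}$. Let $\lambda=1+\chi\psi/|F_2|$, where $\chi:X\to[0,1]$ is $0$ near $C_0$ and $1$ outside $C$. The map $(F_1,\lambda F_2)$ is Fredholm, since $d(\lambda F_2)-\lambda\,dF_2$ has rank at most one.

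Suppose that $(F_1,\lambda F_2)(x_n)$ converges. If infinitely many $x_n$ lie in $C$, then $F(x_n)$ converges on a subsequence of these, since $0<1/\lambda\le1$. Otherwise $1\le\psi\le\lambda|F_2|$ at almost all $x_n$, so $\psi(x_n)$ is bounded and $G(x_n)$ converges. In both cases $(x_n)$ has a convergent subsequence.
\end{proof}

Suppose that $F$ is transversal to $P\times0$, and let $W=F_2^{-1}(0)$. Pulling back the Gauss datum of $F$ gives the {\bf induced datum} for $F_1|_W$. Its $\alpha$ is the inclusion of $TW$, and $\beta(w,h)=dF(h)-(w,0)$.

\begin{lem}\label{real}
Let $X$ be open in $H$, and let $W\subseteq X$ be a closed submanifold of infinite codimension. Let $f:W\to P$ be Fredholm with a Gauss datum $(\alpha,\beta)$. Let $\xi:X\to P\times H\times\Phi$ be a map, and let $\gamma$ be a homotopy from $\xi|_W$ to $(f,0,\bar\beta)$. Assume that near a closed set $A$ the homotopy $\gamma$ is constant and all the other data are induced by a Fredholm map $F^0$ transversal to $P\times0$.

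Then there is a Fredholm map $F:X\to P\times H$, transversal to $P\times0$, with $F_2^{-1}(0)=W$, $F_1|_W=f$, and $F=F^0$ near $A$. Moreover there is a homotopy from $\xi$ to $jF$ which on $W$ is $\gamma$, followed by the symbols of a homotopy from $(\alpha,\beta)$ to the induced datum.
\end{lem}

\begin{proof}
By (2), the trivialization $dF_2^0$ of the normal bundle of $W$ near $A$ extends over $W$. On a tubular neighborhood of $W$ consider the map $(w,v)\mapsto(f(w),v)$, and patch it with $F^0$ by a cutoff function. The two maps agree on $W$, and their second components have the same derivative there. So we get a map $F$ near $A\cup W$ with regular zero set $W$ and $F_1|_W=f$. Along $W$ its derivative is triangular, with $df$ and an isomorphism on the diagonal. Hence $F$ is Fredholm near $A\cup W$.

By Lemma \ref{flex}a), $(\alpha,\beta)$ is homotopic to the induced datum, relative to a neighborhood of $A$. Together with $\gamma$ this gives a homotopy from $\xi$ to $jF$ on $A\cup W$. The target is open in a Banach space, so this homotopy extends to a homotopy of $\xi$ on $X$. After a further linear homotopy, the new map $(g,a)$ equals $jF$ on a closed neighborhood $C$ of $A\cup W$. Since $H-0$ is an absolute retract, we can change the $H$-component of $g$ outside $C$ so that it has no zero on $X-W$.

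Cover $X-\inn C$ by balls with centers $x_i$ which miss a smaller neighborhood of $A\cup W$. On these balls put $F^{(i)}(x)=g(x_i)+a(x_i)(x-x_i)$. Take them so small that $(F^{(i)}(x),a(x_i))$ lies in the largest ball about $(g(x),a(x))$ contained in $P\times(H-0)\times\Phi$. Patch the $F^{(i)}$ and $F|_{\inn C}$ by a partition of unity. The resulting map has zero set $W$. Its derivative at $x$ differs by an operator of finite rank from an operator in a ball about $a(x)$ contained in $\Phi$. So it is Fredholm, and the linear homotopy joins $(g,a)$ to its $1$-jet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Restriction to $P\times0$ is an isomorphism $\Omega(N;B_\xi)\to\Omega(P;B_\xi)$. A cocycle on $P$ consists of a proper Fredholm map $f:Z\to P$, a Gauss datum, a map $m:Z\to M$, and a homotopy $\gamma$ from $\xi m$ to $(f,0,a')$ with $a'\equiv\bar\beta$. Adding $s(\bar\beta-a')$ to $\gamma_s$, we may assume $a'=\bar\beta$, and likewise for cobordisms. We may also change $m$ by a homotopy, if we adjust $\gamma$. Write $M\cong M'\times H\times H$ with $M'$ a Hilbert manifold, and let $m'$ denote the first component of $m$.

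{\it Surjectivity.} Replace $m$ by $(m',e,0)$, where $e:Z\to H$ is a closed embedding. This is a closed embedding of infinite codimension. Apply Lemma \ref{real} with $A=\emptyset$, and then Lemma \ref{proper} with $C_0=Z$. The rescaling in the latter is a Fredholm homotopy which is constant near $Z$. So we get a proper Fredholm map $F$ and a homotopy from $\xi$ to $jF$. The restriction of this cocycle to $P\times0$ differs from the given one by a homotopy of Gauss data. So the degree of $F$ is the given orbit.

{\it Injectivity.} Suppose that $F^0$ and $F^1$ have the same degree. By Lemma \ref{reg} we may assume that they are transversal to $P\times0$, with zero sets $Z_0$ and $Z_1$. By (1), the inclusion of $Z_i$ is homotopic to a closed embedding into $M'\times0\times0$. By (3) we may therefore compose $F^i$ with an isotopy of $M$ and assume that $Z_i\subseteq M'\times0\times0$.

Choose $\gamma^i$ with $[F^0,\gamma^0]=[F^1,\gamma^1]$. Then there is a cobordism $(f,s):W\to P\times\R$ between the two restricted cocycles, with data $m$ and $\gamma$. Let $e:W\to H$ be a closed embedding, and let $\rho\ge0$ be smooth and positive exactly on $(-1,2)$. We deform $m$ linearly to $(m',\rho(s)e,0)$, which changes nothing for $s\notin(-1,2)$. Now $(m,s):W\to M\times\R$ is a closed embedding of infinite codimension. For $s<0$ and $s>1$ this is due to $m'$, and for $-1<s<2$ it is due to $e$.

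Let $\xi_s=\xi$ for $-1\le s\le2$. Let $\xi_s$ run through $\gamma^0$ as $s$ goes from $-1$ to $-2$, through $\gamma^1$ as $s$ goes from $2$ to $3$, and be constant beyond. On $Z_i\times\{s\}$ with $s\notin(-1,2)$, replace $\gamma$ by the part of $\gamma^i$ which has not yet been traversed.

We apply Lemma \ref{real} to $X=M\times\R$, with $P\times\R$ in place of $P$ and $A=\{s\notin(-3,4)\}$. For this we add the coordinate $s$ to $\xi_s$ and the summand $\mathrm{id}_\R$ to all operators. We extend the Gauss datum by $ds$ and by $(t,t')\mapsto t'-t$, where $t$ is the $\R$-component in $T(P\times\R)$ and $t'$ is the new coordinate. Near $A$ the data are then induced by $F^i\times\mathrm{id}$.

We obtain a Fredholm map $M\times\R\to P\times\R\times H$. Drop its $\R$-component and restrict it to $M\times[-3,4]$. This is a Fredholm homotopy from $F^0$ to $F^1$. It is proper on the boundary, and on its zero set $W\cap\{-3\le s\le4\}$. By Lemma \ref{proper} it can be made proper without changing the ends.
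\end{proof}

\begin{example}
Let $M=N$ be the projective space of $H$, and let $\xi=j(\mathrm{id})$. Then $\T^0_{B_\xi}(N)$ is the unreduced stable cohomotopy group $\pi^0_s(\R P^\infty)$. By Lin's theorem \cite{Li} it is the sum of $\Z$ and the $2$-adic integers. The group $\Gamma_\xi=\Z/2\times KO^{-1}(\R P^\infty)$ is finite, by the completion theorem \cite{AS}. So the proper Fredholm maps $F:M\to M$ with $jF\simeq j(\mathrm{id})$ fall into uncountably many proper Fredholm homotopy classes.
\end{example}

\section{Steenrod representation}

Following \cite{KT}, a class $x\in H^k(M;\Z)$ is {\bf Steenrod representable} if $x=f_!(1)$ for a proper oriented Fredholm map $f:Z\to M$ from a smooth manifold. For $\Z/2$-coefficients one drops the orientation. Kreck and Tene show that the Euler, Chern, Pontryagin and Stiefel--Whitney classes are representable. The general answer is as follows.

\begin{thm}\label{steenrod}
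Let $M$ be a Hilbert manifold.\\
a) A class in $H^k(M;\Z)$ is Steenrod representable if and only if it lies in the image of $MSO^k(M)$. This always holds for $k\le2$.\\
b) Every class in $H^k(M;\Z/2)$ is Steenrod representable.\\
c) If $M\simeq K(\Z,k)$ with $k\ge3$, then no nonzero multiple of the fundamental class $\iota_k$ is Steenrod representable.
\end{thm}

\begin{proof}
a) Let $\tilde\Phi$ be the space of operators of index $-k$ with an orientation of the determinant line, and let $B=M\times\tilde\Phi$. By Lemma \ref{flex}a), $\Omega(M;B)$ is the cobordism group of proper oriented Fredholm maps of index $-k$. By Theorem \ref{B} it is $MSO^k(M)$.

We claim that the Thom class maps $[f]$ to $\pm f_!(1)$. As in the proof of Theorem \ref{A}, this can be checked after transversal pull back to a finite dimensional manifold. There it says that the pull back of a Thom class is Poincar\'e dual to the zero set. This proves the criterion. The case $k=0$ is clear, and for $k=1,2$ the Thom space $MSO(k)$ is a $K(\Z,k)$.

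b) The same argument applies to $MO$, and $MO\to H\Z/2$ has a section by Thom \cite{T}.

c) For an odd prime $p$, the cohomology $H^*(MSO;\Z/p)$ vanishes in odd degrees. So the operation $\beta_p\mathcal P^1$, where $\beta_p$ is the Bockstein, kills every representable class. By Cartan's computation, $\beta_p\mathcal P^1\iota_k\neq0$ for $k\ge3$. If $n\iota_k$ is representable, then $n$ is therefore divisible by every odd prime.
\end{proof}

Part c) shows that Thom's theorem \cite{T}, by which every integral class of a closed oriented manifold has a nonzero representable multiple, does not extend to Hilbert manifolds.

\end{document}
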